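\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\II}{{\mathbb I}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\epsilon}

\title{ON THE UNIVERSAL MINIMAXITY OF BAYESIAN WAVELET ``TESTIMATION''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a function and its derivatives from Gaussian white
noise under $L^u$-losses, $1\le u\le\infty$. We first find the minimax risk over
an arbitrary class that is closed under shrinking the wavelet coefficients and
permuting them within resolution levels. Up to constants free of the class, the
noise level and $u$, it is the largest loss of the zero estimator on those
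members of the class whose ordered coefficients lie below the ordered noise.

We then show that the level-wise maximum a posteriori estimator of Abramovich et
al.\ (2010) attains this risk on all such classes for every finite $u$, up to a
constant factor and a parametric term. After a simple pruning step it does so
for all $1\le u\le\infty$ with a single constant.

In particular, one estimator has the exact minimax rate over Besov balls for all
these losses simultaneously, in the dense, sparse and critical zones, whenever
consistent estimation is possible.
\end{abstract}

\section{Introduction}
Let an unknown function $f\in L^2[0,1]$ be observed in Gaussian white noise,
\begin{equation}\label{eq:model}
dY_n(t)=f(t)\,dt+\eps\,dW(t),\quad t\in[0,1],\qquad \eps=\sigma/\sqrt n,
\end{equation}
with known $\sigma>0$. We wish to recover $f$ and its derivatives $f^{(m)}$, the
error being measured in $L^u[0,1]$, $1\le u\le\infty$. Ideally, an estimator
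should be minimax without being told either the class containing $f$ or the loss.

Abramovich et al.\ (2010) applied the Bayesian maximum a posteriori
``testimation'' rule of Abramovich et al.\ (2007) to each resolution level of the
empirical wavelet coefficients. Their main result, Theorem~3, gives the squared
$L^2$-risk $O(n^{-2(s-m)/(2s+1)})$ over a Besov ball $B^s_{p,q}(M)$ when $s>1/p$
and $m<\min\{s,(s+1/2-1/p)p/2\}$. It thus concerns one loss, one scale of classes
and, within that scale, the so-called dense zone.

More is known for other estimators. Under quadratic loss, Zhang (2005) obtained
adaptation to the exact minimax constant over Besov balls, and Johnstone \& Paul
(2014) obtained exact rates in the dense, sparse and critical zones of inverse
problems that include differentiation. The empirical Bayes thresholds of
Johnstone \& Silverman (2005) cover derivatives and the losses $u\le2$
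simultaneously. For a given $L^u$-loss, rate-adaptive estimators over Besov or
Nikolskii balls were constructed by Juditsky (1997) and Lepski (2015). Lacour et
al.\ (2025) developed penalized model selection for this purpose; their penalty
depends on $u$, and for $u>2$ a logarithm is lost in a part of the dense zone.
Adaptation to all losses at once is less understood. Universal thresholding
achieves it up to logarithmic factors (Donoho et al., 1995, 1997).
Schmidt-Hieber (2013) removed these factors for all $1\le u\le\infty$ over
H\"older balls, and left open whether this is possible over more general classes.

We show that it is possible over every class that is closed under shrinking the
wavelet coefficients and permuting them within levels. We call such classes
symmetric. They need not be convex or be described by finitely many parameters,
and they may depend on $n$. Theorem~\ref{th:minimax} determines the minimax risk
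over any symmetric class up to constants independent of $u$.
Theorem~\ref{th:main} shows that this risk is attained by the estimator of
Abramovich et al.\ (2010) for $u\le2$, and for all finite $u$ if the prior on the
number of non-zero coefficients has no abrupt drops. A pruned version attains it
uniformly in $1\le u\le\infty$. Neither the extra condition nor the pruning can
be omitted. Theorem~\ref{th:besov} gives the resulting rates over Besov balls,
with the exact power of the logarithm in the critical zone. Optimality is
understood throughout up to constant factors.

Our formula for the minimax risk refines the modulus of continuity of Donoho et
al.\ (1995, 1997). They intersect the class with a cube of side of order
$\eps(\log n)^{1/2}$. We replace the cube by the set where the $k$th largest of
the $N$ coefficients of a level is at most $\eps\{\log(eN/k)\}^{1/2}$. This
envelope is familiar from model selection, false discovery rate thresholding and
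sorted $l_1$-penalties (Birg\'e \& Massart, 2001; Abramovich et al., 2006; Bellec
et al., 2018). For a single Gaussian vector in a known symmetric norm ball and
Euclidean loss, Neykov (2026) proved near-minimaxity of a related penalized
estimator, using the entropy bounds of Edmunds \& Netrusov (1998). The main
difficulty in our setting is that, for $u\ne2$, the loss is neither additive over
levels nor invariant under permutations of the coefficients.

\section{Estimation in the Gaussian sequence model}\label{sec:seq}
\subsection{The maximum a posteriori estimator and its pruned version}
After rescaling, one resolution level is a Gaussian sequence model
$$
y_i=\mu_i+z_i,\quad i=1,\ldots,N,
$$
with $N\ge2$ and independent standard normal $z_i$. For a vector $x$, let
$x^*_1\ge\cdots\ge x^*_N$ be its ordered absolute values, and put
$$
\lambda_k=\{\log(eN/k)\}^{1/2},\quad k=1,\ldots,N.
$$
In the prior of Abramovich et al.\ (2007), the number of non-zero $\mu_i$ has a
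distribution $\pi(k)>0$, $k=0,\ldots,N$, their positions are uniformly
distributed, and their values are independent $N(0,\gamma)$. The posterior mode
of the support is the set $\hat S$ maximizing $\sum_{i\in S}y_i^2-Q(|S|)$, where
$$
Q(k)=2\zeta\log\left\{\binom Nk(1+\gamma)^{k/2}\,\frac{\pi(0)}{\pi(k)}\right\},
\qquad \zeta=1+1/\gamma .
$$
It consists of the positions of the $\hat\kappa=|\hat S|$ largest $|y_i|$, and the
estimator is $\hat\mu_i=y_i\II(i\in\hat S)$.

We also consider the pruned estimator $\tilde\mu$. It keeps the observation of
rank $k$ if
\begin{equation}\label{eq:prune}
k\le\hat\kappa\quad\text{and}\quad y^*_k>3\lambda_k,
\end{equation}
and sets it to zero otherwise. Thus a selected observation is discarded when it
is not much larger than the noise of the same rank. This is still a keep-or-kill
rule, but it may discard an observation while keeping smaller ones. The need to
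control the largest coefficients for simultaneous adaptation was discovered by
Schmidt-Hieber (2013), who truncated them at a data-driven level.

\subsection{Upper error bounds}
We use the following conditions, in which $\beta\ge0$ and all other constants are
positive:
\begin{description}
\item[(A1)] $\gamma_-\le\gamma\le\gamma_+$, and
$\pi(k)\le c_1N^{-\beta}(\log N)\,\pi(0)$ for $1\le k\le N$;
\item[(A2)] $\pi(k)\ge(k/N)^{c_2k}$ for $1\le k\le\alpha N$, and
$\pi(N)\ge e^{-c_0N}$;
\item[(A3)] $\pi(k)\ge\{k/(eN)\}^{c_3}\,\pi(k-1)$ for $1\le k\le N$.
\end{description}
Condition (A2) is taken from Theorem~3 of Abramovich et al.\ (2010). For
$\beta>0$, the bound on $\pi(k)$ in (A1) follows, with another $c_1$, from their
condition $\pi(0)\ge N^{-c_1N^{-\beta}}$. For $\beta=0$ it excludes some priors
with very small $\pi(0)$ that they allow. Condition (A3) is additional. All three
conditions hold for
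\begin{equation}\label{eq:prior}
\pi(k)=N^{-\beta}q_0^k\,\pi(0),\quad 1\le k\le N,
\end{equation}
with fixed $\gamma$ and $0<q_0<1$; to check (A2), use
$k\log(N/k)\ge\max(k,\log N)$ for $k\le N/e$. When $\beta=0$, this is their
truncated geometric prior.

\begin{proposition}\label{prop:seq}
Assume (A1) and (A2), and consider one of the following settings:
\begin{enumerate}
\item[(i)] the estimator is $\hat\mu$ and $1\le u\le2$;
\item[(ii)] the estimator is $\hat\mu$, $2<u<\infty$ and (A3) holds;
\item[(iii)] the estimator is $\tilde\mu$, $1\le u\le\infty$ and (A3) holds.
\end{enumerate}
There are $\delta\in(0,1]$, $\eta>0$ and $C$, depending only on the constants in
the conditions, with the following property. For $\mu\in\mathbb R^N$ let
$\kappa_0=\max\{k:\mu^*_k>\delta\lambda_k\}$, with $\max\emptyset=0$. Then the
estimation error is a sum $v^{(1)}+v^{(2)}+v^{(3)}$, where
\begin{enumerate}
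\item $v^{(1)*}_k\le\min(\mu^*_k,\lambda_k)$ for all $k$;
\item $v^{(2)}$ has at most $C\kappa_0$ non-zero entries and, in the three
settings respectively,
$$
\|v^{(2)}\|_u\le C\kappa_0^{1/u}\lambda_{\kappa_0},\qquad
v^{(2)*}_k\le C\lambda_k,\qquad
v^{(2)*}_k\le C\min(\mu^*_{\lceil k/4\rceil},\lambda_k);
$$
\item $(E\|v^{(3)}\|_u^2)^{1/2}\le CN^{-\eta}(\kappa_0^{1/u}+N^{-\beta/2})$.
\end{enumerate}
Terms containing $\kappa_0^{1/u}$ are read as zero if $\kappa_0=0$, also for
$u=\infty$.
\end{proposition}

All proofs are given in the Appendix. The first two bounds hold for every
realization of the noise. In settings (ii) and (iii) they control the whole
ordered error and not only a norm of it, which will allow us to combine the
resolution levels without loss.

\section{Wavelet estimation in the Gaussian white noise model}
\subsection{General algorithm}
We use the orthonormal wavelet basis $\{\psi_{jk}\}$ on $[0,1]$ of Cohen et al.\
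(1993), generated by a compactly supported wavelet $\psi$ of regularity $r$.
Level $j\ge j_0\ge1$ has $n_j=2^j$ elements, and level $j_0-1$ consists of the
$n_{j_0-1}=2^{j_0}$ scaling functions. We identify $f$ with its coefficient
sequence $\theta=(\theta_{jk})$ and write $\theta_j$ for the $j$th level. In the
model (\ref{eq:model}), the empirical coefficients $Y_{jk}$ are independent
$N(\theta_{jk},\eps^2)$.

Fix $j_0<J\le\infty$. The estimator $\hat f_n$ keeps the empirical scaling
coefficients, estimates $\theta_j$ by $\eps\hat\mu(Y_j/\eps)$ for $j_0\le j<J$,
with a prior $\pi_j$ and a variance ratio $\gamma_j$, and is zero at levels
$j\ge J$. For $J=\log_2n$ it is the level-wise estimator of Abramovich et al.\
(2010). The pruned estimator $\tilde f_n$ uses $\tilde\mu$ in place of $\hat\mu$.
Under (A1) and (A2) both are almost surely finite sums, even if $J=\infty$.

\subsection{Minimax risk over symmetric classes}
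A non-empty set $\Theta\subset l_2$ is a \emph{symmetric class} if, together with
$\theta$, it contains every $\vartheta$ such that
$\vartheta^*_{jk}\le\theta^*_{jk}$ for all $j$ and $k$, the ordering being taken
within levels. Examples are the Besov balls
$$
B^s_{p,q}(M)=\Big\{\theta:\ \big\|\big(2^{j(s+1/2-1/p)}\|\theta_j\|_p\big)_j
\big\|_q\le M\Big\},
$$
whose norms are equivalent to the usual function space norms for sufficiently
regular wavelets. One may replace the weights by arbitrary ones, replace the
$l_p$-norms by weak $l_p$, Lorentz or Orlicz norms, bound the number of non-zero
coefficients at each level, and take any unions and intersections.

For an integer $0\le m<r$ and $1\le u\le\infty$, put
$\|\theta\|_{m,u}=\|\sum_{j}\sum_k\theta_{jk}\psi_{jk}^{(m)}\|_u$. Whenever this
loss is used over $\Theta$, it is understood that the series converges in $L^u$
for all $\theta\in\Theta$. The minimax risk is
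$$
R^2_{m,u}(\Theta)=\inf_{\hat g}\sup_{f\in\Theta}E\|\hat g-f^{(m)}\|_u^2,
$$
where $\hat g$ ranges over all estimators. Let
$\lambda_{jk}=\{\log(en_j/k)\}^{1/2}$ and define
$$
\cN_\eps=\{\theta:\theta^*_{jk}\le\eps\lambda_{jk}\text{ for all }j,k\},\qquad
\Omega_{m,u}(\Theta)=\sup\{\|\theta\|_{m,u}:\theta\in\Theta\cap\cN_\eps\}.
$$

\begin{theorem}\label{th:minimax}
There are constants $0<c<C<\infty$, depending only on $m$ and the wavelet basis,
such that for all $\eps>0$, all $1\le u\le\infty$ and all symmetric classes
$\Theta$,
$$
c\,\Omega_{m,u}(\Theta)\le R_{m,u}(\Theta)\le C\,\Omega_{m,u}(\Theta).
$$
\end{theorem}

The lower bound uses two kinds of priors. For $u\le2$, the coefficients of
different levels are scattered independently. For $u>2$, they are stacked on top
of each other, which enlarges the $L^u$-norm. A stack is easier to detect than a
single coefficient, so its coarsest levels are removed; we show that what remains
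is undetectable and still carries a fixed fraction of the norm.

\subsection{Level-wise wavelet estimator}
The following theorem is the main result of the paper.

\begin{theorem}\label{th:main}
Let $\gamma_j$ and $\pi_j$ satisfy (A1) and (A2) for $N=2^j$, with constants
independent of $j$. Let $0\le m<r$ and $m+1/2-1/u\le\beta/2$. Let $\Theta$ be any
symmetric class; if $J<\infty$, assume that $|\theta_{jk}|\le\eps$ for all
$\theta\in\Theta$ and $j\ge J$. Then
\begin{equation}\label{eq:main}
\sup_{f\in\Theta}E\|\hat f_n^{(m)}-f^{(m)}\|_u^2\le
C\big\{R^2_{m,u}(\Theta)+\sigma^2/n\big\}
\end{equation}
holds
\begin{enumerate}
\item[(i)] for $1\le u\le2$;
\item[(ii)] for $2<u<\infty$, if (A3) also holds uniformly in $j$;
\item[(iii)] for $1\le u\le\infty$ with $\tilde f_n$ in place of $\hat f_n$, if
(A3) also holds uniformly in $j$.
\end{enumerate}
The constant $C$ depends only on $m$, the basis, the constants in the conditions
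and, in case (ii) alone, on $u$.
\end{theorem}

For $u=2$, the restriction on $m$ is the condition $m\le\beta/2$ of Abramovich et
al.\ (2010). With $J=\infty$ and the prior (\ref{eq:prior}) with $\beta=2r+1$,
the single estimator $\tilde f_n$ satisfies (\ref{eq:main}) for every $n$, every
symmetric class, every $1\le u\le\infty$ and every $m<r$, with one constant.
Taking the smallest symmetric class containing a given $f$, we see that its risk
at $f$ is essentially no worse than the minimax risk of a statistician who is
given all the ordered coefficients of $f$ as upper bounds.

The term $\sigma^2/n$ cannot be deleted, since the minimax risk of $\Theta=\{0\}$
is zero. Invariance under permutations cannot be deleted either, since adaptation
over all hyperrectangles costs a logarithmic factor already for $u=2$ (Donoho \&
Johnstone, 1994, Theorem~3). The next proposition explains the distinction between
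the three cases of the theorem.

\begin{proposition}\label{prop:neg}
Let $m=0$ and $J\ge\log_2n$.
\begin{enumerate}
\item For any $\beta\ge0$ there are priors satisfying (A1) and (A2) for which
(\ref{eq:main}) fails for every $2<u<\infty$.
\item For any priors satisfying (A1) and (A2), any $s>0$ and all large $n$,
$$
\sup_{f\in B^s_{\infty,\infty}(M)}E\|\hat f_n-f\|_\infty^2\ge
c\,n^{-2s/(2s+1)}\log n ,
$$
which exceeds the minimax rate $(\log n/n)^{2s/(2s+1)}$.
\end{enumerate}
\end{proposition}

The second statement is an analog of Theorem~4 of Schmidt-Hieber (2013).

\subsection{Convergence rates over Besov balls}
By Theorem~\ref{th:minimax}, finding a minimax rate is a deterministic
calculation. For Besov balls it gives the following result.

\begin{theorem}\label{th:besov}
Let $0<p,q\le\infty$, $s>\max(0,1/p-1/2)$, $M>0$, $0\le m<r$, $1\le u\le\infty$
and $s-m>(1/p-1/u)_+$. Then, as $n\to\infty$, $R^2_{m,u}\{B^s_{p,q}(M)\}$ is of
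the exact order
$$
\begin{array}{ll}
n^{-2(s-m)/(2s+1)}, & (2s+1)p>(2m+1)u,\\[2mm]
(\log n/n)^{1-p/u}\,(\log n)^{(2/u)(1-p/q)_+}, & (2s+1)p=(2m+1)u<\infty,\\[2mm]
(\log n/n)^{(s-m-1/p+1/u)/(s+1/2-1/p)}, & (2s+1)p<(2m+1)u\ \text{ or }\ u=\infty.
\end{array}
$$
For H\"older balls with $s>m$, uniformly in $1\le u\le\infty$,
\begin{equation}\label{eq:holder}
R^2_{m,u}\{B^s_{\infty,\infty}(M)\}\asymp\{\min(u,\log n)/n\}^{2(s-m)/(2s+1)} .
\end{equation}
Under the conditions of Theorem~\ref{th:main} on the priors and on $\beta$, all
these rates are attained by $\tilde f_n$, and for each fixed $u<\infty$ by
$\hat f_n$, provided $J\ge(\log n)^2$. If $s>1/p$, then $J\ge\log_2n$ suffices.
\end{theorem}

The rate in Theorem~3 of Abramovich et al.\ (2010) is the first line with $u=2$
and $s>1/p$. The first and third rates are classical (Donoho et al., 1995, 1997;
Lepski et al., 1997); the point here is that one estimator attains them for all
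$u$, which answers the question of Schmidt-Hieber (2013). For $u=2$, the critical
rate is that of Johnstone \& Paul (2014). Extra logarithms on this boundary also
appear in the upper bounds of the classical papers, but we do not know of earlier
matching bounds for general $u$ and $q$. For $m=0$, (\ref{eq:holder}) replaces the
factor $u^{1/2}$ in Schmidt-Hieber's bound for the unsquared risk by the optimal
$u^{s/(2s+1)}$.

The condition $s-m>(1/p-1/u)_+$ is necessary for uniform consistency. If it
fails, then for every $\eps$ the set $B^s_{p,q}(M)\cap\cN_\eps$ contains a
sequence at one high level whose norm exceeds a fixed constant: a single
coefficient if $p\le u$, and a full level if $p>u$.

\section{Appendix}
The letters $c$ and $C$ stand for positive constants whose values may change from
one occurrence to the next. They never depend on $N$, $j$ or $\eps$. Unless stated
otherwise, they do not depend on $\Theta$ or $u$ either. A random sign takes the
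values $\pm1$ with equal probabilities.

\subsection{Proof of Proposition \ref{prop:seq}}
The sequence $k\lambda_k^2$, taken to be zero at $k=0$, is increasing and is at
least $\max(k,\log N)$ for $k\ge1$. We also use the elementary inequalities
$(N/k)^k\le\binom Nk\le\exp(k\lambda_k^2)$ and
\begin{equation}\label{eq:elem}
\sum_{i\le k}\lambda_i^2\le2k\lambda_k^2,\quad
\lambda^2_{\lceil k/2\rceil}\le(1+\log2)\lambda_k^2,\quad
(x+y)^*_k\le x^*_{\lceil k/2\rceil}+y^*_{\lceil k/2\rceil}.
\end{equation}
Put $Z_k=(\sum_{i\le k}z_i^{*2})^{1/2}$ and $B=\max_kz^*_k/\lambda_k$. For
$x\ge2$,
\begin{equation}\label{eq:B}
\pr(B>x)\le\sum_k\binom Nke^{-x^2k\lambda_k^2/2}
\le\sum_ke^{-x^2(k+\log N)/8}\le CN^{-1/2}e^{-x^2/8}.
\end{equation}
In particular, each moment of $B$ is bounded uniformly in $N$. The next lemma
shows that the penalty exceeds the noise by a fixed margin, whatever
$\gamma\in[\gamma_-,\gamma_+]$.

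\begin{lemma}\label{lem:noise}
Under (A1), there are $N_0$, $t\in(0,1)$ and $\eta>0$ such that, for $N\ge N_0$
and $k\ge1$, one has $Q(k)\ge ck\lambda_k^2$, and $K=\max\{k:Z_k^2>tQ(k)\}$
satisfies
$$
\pr(K\ge k)\le CN^{-\beta-\eta}e^{-ck}.
$$
\end{lemma}

{\sc Proof of Lemma \ref{lem:noise}}. By (A1), for large $N$,
\begin{equation}\label{eq:Qlow}
Q(k)\ge2\zeta\log\binom Nk+\zeta k\log(1+\gamma)-C\log\log N .
\end{equation}
This gives the first claim, since $k\lambda_k^2\ge\log N$.

Choose $t<1$ and $\eta>0$ with $t^2(1+1/\gamma_+)\ge1+3\eta$. The union bound,
Chernoff's inequality and (A1) give
\begin{align*}
\pr\{Z_k^2>tQ(k)\}&\le\binom Nk(1-t)^{-k/2}e^{-t^2Q(k)/2}\\
&\le(1-t)^{-k/2}\binom Nk^{-3\eta}N^{-\beta}(c_1\log N)^{1+3\eta}.
\end{align*}
For $k\le\alpha_1N$ with $\alpha_1<1$, we have
$\binom Nk\ge\max(N,\alpha_1^{-k})$. Hence, for a small fixed $\alpha_1$, the
bound is at most $CN^{-\beta-\eta}e^{-k}$. It remains valid if $t$ is increased.

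Let $k>\alpha_1N$. We claim that $Q(k)\ge EZ_k^2+cN$ for large $N$. Since
$\zeta\log(1+\gamma)\ge1+c$ and $EZ_k^2\le N$, this follows from (\ref{eq:Qlow})
for $k\ge\alpha_2N$, with some $\alpha_2<1$. For $\alpha_1N<k<\alpha_2N$, Jensen's
inequality gives
$$
\exp\{EZ_k^2/(2\zeta k)\}\le k^{-1}\sum_{i=1}^NEe^{z_i^2/(2\zeta)}
=(N/k)(1+\gamma)^{1/2}.
$$
The claim now follows from (\ref{eq:Qlow}) and the entropy bound
$$
\log\binom Nk\ge k\log\frac Nk+(N-k)\log\frac N{N-k}-\log(N+1).
$$
Using $EZ_k^2\le N$ again, we get $\{tQ(k)\}^{1/2}\ge EZ_k+cN^{1/2}$ for $t$ close
enough to one. As $Z_k$ is a 1-Lipschitz function of $z$, Gaussian concentration
yields $\pr\{Z_k^2>tQ(k)\}\le e^{-cN}$. Summation over $k$ proves the lemma.

\medskip
We turn to the proposition. Comparing $\hat S$ with $\{1,\ldots,N\}$ gives
$\|y-\hat\mu\|_2^2\le Q(N)-Q(\hat\kappa)$, and
$\|\tilde\mu-\hat\mu\|^2_2\le18N$ by (\ref{eq:prune}). Thus, when $N$ is bounded,
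both estimators have bounded mean squared error, uniformly in $\mu$. For $N<N_0$
we may therefore put the whole error in $v^{(3)}$. Assume $N\ge N_0$, and choose
$\delta\in(0,1]$ such that
$\delta(2k\lambda_k^2)^{1/2}\le\frac12(1-t^{1/2})Q(k)^{1/2}$ for all $k$. We write
$x_S$ for the vector $x$ with its entries outside $S$ set to zero.

\medskip\noindent
Step 1: the number of selected entries. Let $T$ be the set of positions of the
$\kappa_0$ largest $|\mu_i|$. Then
$(\mu_{T^c})^*_k\le\min(\mu^*_k,\delta\lambda_k)$ for all $k$. By (A2), there is
$T'\supset T$ with $Q(|T'|)\le C\kappa_0\lambda_{\kappa_0}^2$: take $T'=T$ if
$\kappa_0\le\alpha N$, and $T'=\{1,\ldots,N\}$ otherwise. Comparing $\hat S$ with
$T'$, we obtain
\begin{equation}\label{eq:basic}
\|y_{T\setminus\hat S}\|_2^2+Q(\hat\kappa)\le
\|y_{\hat S\setminus T}\|_2^2+C\kappa_0\lambda_{\kappa_0}^2,\qquad
\|y_{\hat S\setminus T}\|_2\le Z_{\hat\kappa}
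+\delta(2\hat\kappa\lambda_{\hat\kappa}^2)^{1/2}.
\end{equation}
If $\hat\kappa>K$, the last expression is at most
$\frac12(1+t^{1/2})Q(\hat\kappa)^{1/2}$, and so
$\hat\kappa\lambda_{\hat\kappa}^2\le C\kappa_0\lambda_{\kappa_0}^2$. This forces
$\kappa_0\ge1$. It also forces $\hat\kappa\le C\kappa_0$, because
$\lambda_{\kappa_0}^2\le\lambda_{\hat\kappa}^2\{1+\log(\hat\kappa/\kappa_0)\}$ for
$\hat\kappa\ge\kappa_0$. Hence, always,
\begin{equation}\label{eq:kbar}
\bar\kappa:=\max(\kappa_0,\hat\kappa)\le C\kappa_0+K .
\end{equation}

\noindent
Step 2: the decomposition. Let $S\subset\hat S$ be the set kept by the estimator
under consideration. Its error is $v^{(1)}+v$, where
$$
v^{(1)}=-\mu_{(T\cup S)^c},\qquad v=z_{T\cup S}-y_{T\setminus S}.
$$
Statement 1 is immediate, and $v$ has at most $2\bar\kappa$ non-zero entries. Let
$\mathcal G=\{K=0,\,B\le2\}$, $v^{(2)}=v\,\II(\mathcal G)$ and
$v^{(3)}=v-v^{(2)}$.

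In setting (i), (\ref{eq:basic}) and $Z_k^2\le2B^2k\lambda_k^2$ give
$\|v\|_2^2\le C(1+B)^2\bar\kappa\lambda_{\bar\kappa}^2$. By H\"older's inequality,
\begin{equation}\label{eq:v1}
\|v\|_u\le C(1+B)\bar\kappa^{1/u}\lambda_{\bar\kappa}.
\end{equation}
In settings (ii) and (iii), (A3) implies $Q(k)-Q(k-1)\le C\lambda_k^2$. The
optimality of $\hat\kappa$ then gives, for $1\le k\le N-\hat\kappa$,
$$
k\,y^{*2}_{\hat\kappa+k}\le\sum_{i=1}^ky^{*2}_{\hat\kappa+i}
\le Q(\hat\kappa+k)-Q(\hat\kappa)\le Ck\lambda_k^2 .
$$
The $k$th largest of the observations removed by pruning has rank at least $k$,
so it is at most $3\lambda_k$ in absolute value. By (\ref{eq:elem}), in both
settings,
\begin{equation}\label{eq:v2}
v^*_k\le C(1+B)\lambda_k\quad\text{for all }k.
\end{equation}
In setting (iii), suppose that $\mathcal G$ occurs and that the observation of
rank $k$ is kept. Then
$$
\mu^*_{\lceil k/2\rceil}\ge y^*_k-z^*_{\lceil k/2\rceil}
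\ge y^*_k-2(1+\log2)^{1/2}\lambda_k\ge y_k^*/8 .
$$
It follows that $\tilde\mu^*_k\le8\mu^*_{\lceil k/2\rceil}$ for all $k$, and hence
$v^*_k\le(\tilde\mu-\mu)^*_k\le9\mu^*_{\lceil k/4\rceil}$. Together with
(\ref{eq:kbar})--(\ref{eq:v2}), this proves statement 2.

Finally, in all settings $\|v\|_u\le C(1+B)\lambda_1(\kappa_0^{1/u}+K)$, so that
$$
E\|v^{(3)}\|_u^2\le C\log(eN)\big[\kappa_0^{2/u}E\{(1+B)^2\II(\mathcal G^c)\}
+E\{(1+B)^2K^2\}\big].
$$
Apply H\"older's inequality with a large exponent on $(1+B)^2$, and then
(\ref{eq:B}) and Lemma~\ref{lem:noise}. This gives statement 3, with a smaller
$\eta$.

\subsection{Auxiliary results on wavelet series}
From now on $a=m+1/2$, $\|\theta\|=\|\theta\|_{m,u}$, $R=R_{m,u}(\Theta)$ and
$\Omega=\Omega_{m,u}(\Theta)$. We use the following standard properties of the
basis (Cohen et al., 1993; Johnstone \& Silverman, 2005, Section 5.6). The
function $\psi_{jk}$ is supported within distance $C2^{-j}$ of $k2^{-j}$ and, for
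some $r'>0$,
$$
|\psi^{(m)}_{jk}|\le C2^{ja},\qquad
|\psi^{(m)}_{jk}(x)-\psi^{(m)}_{jk}(x')|\le C2^{ja}(2^j|x-x'|)^{r'}.
$$
Except for boundedly many edge functions at each level,
$\psi_{jk}(x)=2^{j/2}\psi(2^jx-k)$ and $\int_0^1\psi_{jk}^{(m)}=0$. Lastly,
$\|\theta\|_{m,2}^2\le C\sum_j2^{2mj}\|\theta_j\|_2^2$. These properties imply
\begin{align}
\|\theta\|&\le C\sum_j2^{j(a-1/u)}\|\theta_j\|_u,&&1\le u\le\infty,
\label{eq:W1}\\
\|\theta\|^u&\le C\sum_j2^{j(au-1)}\|\theta_j\|_u^u,&&1\le u\le2,\label{eq:W2}
\end{align}
the second by Riesz--Thorin interpolation between $u=1$ and $u=2$.

Choose an integer $k_0$ with $\bar\chi=\int_0^1|\psi^{(m)}(x+k_0)|\,dx>0$. For a
dyadic interval $I=[k2^{-j},(k+1)2^{-j})$ of level $j$, put
$\psi_I(x)=2^{j/2}\psi(2^jx-k+k_0)$. On $I$ we have
$|\psi_I^{(m)}|=2^{ja}\chi_j$, where $\chi_j$ has period $2^{-j}$ and mean
$\bar\chi$. Fix a large integer $j_*\ge\max(j_0,4)$, depending only on $m$ and the
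basis, such that $\psi_I$ belongs to the basis for all $I\subset[1/4,1/2)$ of
level at least $j_*$.

The next lemma is a version, for a general norm, of the usual lower bound from
independent blocks with one spike each; see Johnstone (2019).

\begin{lemma}\label{lem:bayes}
Let $w_{il}$, where $i$ ranges over a finite set of blocks and $1\le l\le L_i$, be
finitely supported sequences with disjoint supports. Suppose that $\|w_{il}\|_2^2$
does not depend on $l$ and is at most $C_0\eps^2\log(1+L_i)$, with $C_0\ge1$. Let
$\theta=\sum_i\xi_iw_{il_i}$, where the $\xi_i$ are random signs, $l_i$ is uniform
on $\{1,\ldots,L_i\}$, and all are independent. If $\theta$ always belongs to
$\Theta$, then $R^2\ge(32C_0)^{-1}E\|\theta\|^2$.
\end{lemma}

{\sc Proof of Lemma \ref{lem:bayes}}. After multiplying all $w_{il}$ by
$(2C_0)^{-1/2}$, it suffices to prove $R^2\ge E\|\theta\|^2/16$ when
$t_i=\|w_{il}\|_2/\eps$ satisfies $0<2t_i^2\le\log(1+L_i)$. Let $\bar\theta$ be
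the posterior mean. For any estimator $\hat g$, the $L^u$-distance between
$\hat g$ and the posterior mean of $f^{(m)}$ is at most
$E(\|\hat g-f^{(m)}\|_u\mid Y)$. Hence $E\|\theta-\bar\theta\|^2\le4R^2$.

Put $x_{il}=\langle Y,w_{il}\rangle/(\eps\|w_{il}\|_2)$. The coefficient of
$w_{il}$ in $\bar\theta$ is $\sinh(t_ix_{il})/\sum_{l'}\cosh(t_ix_{il'})$. Given
$\theta$, its mean is zero for $l\ne l_i$ by symmetry, and is $\xi_i\varrho_i$ for
$l=l_i$. Here, with $E_0$ denoting expectation under pure noise,
$$
0\le\varrho_i=e^{-t_i^2/2}E_0\frac{\sinh^2(t_ix_{i1})}{\sum_l\cosh(t_ix_{il})}
\le\frac{e^{2t_i^2}-1}{2L_i}\le\frac12 .
$$
Jensen's inequality and the contraction principle for random signs now give
$$
E\|\theta-\bar\theta\|^2\ge E\Big\|\sum_i(1-\varrho_i)\xi_iw_{il_i}\Big\|^2
\ge E\|\theta\|^2/4 .
$$

\begin{lemma}\label{lem:perm}
Let $u<\infty$, and let $\vartheta$ be finitely supported on levels $j\ge j_*$.
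Obtain $\theta$ by permuting each level of $\vartheta$ uniformly at random and
attaching random signs, all independently. Let $X_j$ be independent, $X_j$ being a
uniformly chosen entry of $(2^{ja}|\vartheta_{jk}|)_k$, and let
$X=(\sum_jX_j^2)^{1/2}$. Then $E\|\theta\|^u\ge c^uEX^u$.
\end{lemma}

{\sc Proof of Lemma \ref{lem:perm}}. Fix $x\in[1/4,1/2)$. Apply Khintchine's
inequality and retain at each level only the $\psi_I$ with $x\in I$. This gives
$$
E\Big|\sum_{j,k}\theta_{jk}\psi_{jk}^{(m)}(x)\Big|^u\ge
2^{-u/2}E\Big\{\sum_j\chi_j(x)^2X_j^2\Big\}^{u/2}.
$$
The right side is a convex function of $(\chi_j(x))_j$. By Jensen's inequality,
its average over $[1/4,1/2)$ is at least $2^{-u/2}\bar\chi^uEX^u$.

\begin{lemma}\label{lem:V}
Let $\cJ$ be a finite set of levels $j\ge j_*$, and let $0<\delta\le1$. If some
$\theta\in\Theta$ satisfies $\theta^*_{jk_j}\ge\delta\eps\lambda_{jk_j}$ for all
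$j\in\cJ$, then
$$
V:=\eps\Big(\sum_{j\in\cJ}2^{j(au-1)}k_j\lambda_{jk_j}^u\Big)^{1/u}\le
C\Omega/\delta,
$$
with the usual interpretation for $u=\infty$.
\end{lemma}

{\sc Proof of Lemma \ref{lem:V}}. Let $u<\infty$, and let $\vartheta$ have $k_j$
entries equal to $\delta\eps\lambda_{jk_j}$ at each level $j\in\cJ$, and zeros
elsewhere. All its signed permutations lie in $\Theta\cap\cN_\eps$. In
Lemma~\ref{lem:perm}, $X_j$ equals
$h_j=\delta\eps2^{ja}\log^{1/2}(e/\omega_j)$ with probability
$\omega_j=k_j2^{-j}$. Since $\pr(X>t)\ge\max_j\pr(X_j>t)$,
$$
(C\Omega)^u\ge EX^u\ge\int_0^1\max_{j:\,\omega_j\ge x}h_j^u\,dx .
$$
For the levels with $x\le\omega_j<2x$, the number $h_j$ is within a factor
$2^{1/2}$ of the geometric sequence $\delta\eps2^{ja}\log^{1/2}(e/x)$. The
integrand is therefore at least $c^u\sum_jh_j^u\II(\omega_j/2<x\le\omega_j)$, and
the integral is at least $(c\delta V)^u$. The case $u=\infty$ follows by letting
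$u\to\infty$, since $\Omega$ is non-decreasing in $u$.

\subsection{Proof of the lower bound in Theorem \ref{th:minimax}}
It suffices to prove $\|\vartheta\|\le CR$ for every finitely supported
$\vartheta\in\Theta\cap\cN_\eps$. As $R$ is non-decreasing in $u$ and $C$ will not
depend on $u$, the case $u=\infty$ follows by passing to the limit. Let
$u<\infty$. There are boundedly many coefficients at levels $j<j_*$, and
Lemma~\ref{lem:bayes} with one block and $L_1=1$ gives
$|\vartheta_{jk}|\,\|\psi^{(m)}_{jk}\|_u\le CR$ for each of them. We may thus
assume that $\vartheta\ne0$ is supported on levels $j\ge j_*$.

\medskip\noindent
Case 1: $1\le u\le2$. Let $\vartheta'$ retain the largest quarter of the
coefficients at each level of $\vartheta$. At level $j$, assign to the ranks
$k\le2^j/4$ disjoint sets of $L_{jk}=\lfloor(2^j/k)^{1/2}\rfloor$ positions. This
is possible because $\sum_kL_{jk}\le2^j$. Place $\pm\vartheta^*_{jk}$ at a random
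position in its set. Since $\lambda_{jk}^2\le4\log(1+L_{jk})$,
Lemma~\ref{lem:bayes} applies. Average its conclusion over independent uniform
permutations of the positions at each level, and apply Lemma~\ref{lem:perm} to
$\vartheta'$. We get $R\ge c\tau$, where $\tau=(EX^u)^{1/u}$.

It remains to show $\|\vartheta\|\le C\tau$. We need an inequality of the type of
Johnson \& Schechtman (1989), which here has a short proof. Let
$\varphi(x)=x^2\max(x,2\tau)^{u-2}$. The event $X^2-X_j^2\le4\tau^2$ is
independent of $X_j$ and has probability at least $1/2$. Hence
$$
\tau^u=\sum_jE(X_j^2X^{u-2})\ge\frac12\sum_jE\{X_j^2(X_j^2+4\tau^2)^{u/2-1}\}
\ge c\sum_jE\varphi(X_j).
$$
As $\varphi$ is increasing, it follows that
$\sum_{j,k}2^{-j}\varphi(2^{ja}|\vartheta_{jk}|)\le4\sum_jE\varphi(X_j)\le
C\tau^u$. By (\ref{eq:W2}), the part of $\vartheta$ where
$2^{ja}|\vartheta_{jk}|>2\tau$ has norm at most $C\tau$. The same holds for the
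remaining part, by $\|\cdot\|_{m,u}\le\|\cdot\|_{m,2}$ and (\ref{eq:W2}) with
exponent two.

\medskip\noindent
Case 2: $2<u<\infty$. For a finite sequence $h$ and independent random signs
$\xi_j$, let $\rho(h)=(E|\sum_j\xi_jh_j|^u)^{1/u}$. This is a norm, and
$\|h\|_2\le\rho(h)\le\|h\|_1$. We use two known inequalities, both with absolute
constants for $u\ge2$. First, if $\cT$ indexes the $\lfloor u\rfloor$ largest
$|h_j|$, then
\begin{equation}\label{eq:hit}
\sum_{j\in\cT}|h_j|+u^{1/2}\Big(\sum_{j\notin\cT}h_j^2\Big)^{1/2}\le C\rho(h)
\end{equation}
(Hitczenko, 1993). Second, let $P_i$ denote averaging over the dyadic intervals of
level $i\ge0$, let $P_i=0$ for $i<0$, and put $\Delta_i=P_i-P_{i-1}$. Then, for
$G\in L^u[0,1]$,
\begin{equation}\label{eq:mart}
\|G\|_u\le Cu^{1/2}\Big\|\sum_i(\Delta_iG)^2\Big\|_{u/2}^{1/2}
\end{equation}
(Davis, 1976; see also Chang et al., 1985).

\medskip\noindent
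Step 1: grouping the ranks. Let $d=j_*\lceil u\rceil$, so that $2^{d/u}\le C$. For
$j\ge j_*$ and $1\le l\le\lceil j/d\rceil$, put
$$
N_{jl}=2^{(j-ld)_+},\qquad \bar N_{jl}=\sum_{l'=l}^{\lceil j/d\rceil}N_{jl'},\qquad
g_{jl}=\vartheta^*_{j,\bar N_{jl}},\qquad h_{jl}=2^{ja}g_{jl},
$$
and put $h_{jl}=0$ for all other pairs. Note that
$N_{jl}\le\bar N_{jl}\le2N_{jl}$, and that $\bar N_{jl}=1$ for
$l=\lceil j/d\rceil$. Since $\vartheta\in\cN_\eps$,
\begin{equation}\label{eq:g}
g_{jl}^2\le\eps^2\min(j,ld).
\end{equation}
The numbers $g_{jl}$ describe $\vartheta$ from both sides.
\begin{enumerate}
\item[(a)] Let $\Lambda_{jl}$ be the set of positions at level $j$ whose ranks lie
in $[\bar N_{jl},\bar N_{j,l-1})$, with $\bar N_{j0}=2^j+1$. These sets partition
the level, $|\Lambda_{jl}|\le2^{1+j-(l-1)d}$, and $|\vartheta_{jk}|\le g_{jl}$ on
$\Lambda_{jl}$.
\item[(b)] Any sequence made of at most $N_{jl}$ entries $\pm g_{jl}$ at level
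$j$, for each $j$ and $l$, belongs to $\Theta$. Indeed, these entries are
dominated by those of $\vartheta_j$ with ranks in
$(\bar N_{jl}-N_{jl},\bar N_{jl}]$.
\end{enumerate}
Let $H_l=\rho\{(h_{jl})_j\}$ and $\Phi=(\sum_{l\ge1}2^{-ld}H_l^u)^{1/u}$. We shall
prove $\|\vartheta\|\le C\Phi$ and $\Phi\le CR$.

\medskip\noindent
Step 2: $\|\vartheta\|\le C\Phi$. If $c_{jl}\ge0$, the sets $A_{jl}$ have measure
at most $D2^{-ld}$, and $1\le t\le d$, then
\begin{equation}\label{eq:hardy}
\Big\|\sum_{j,l}c_{jl}\II_{A_{jl}}\Big\|_t\le
2D^{1/t}\Big\{\sum_l2^{-ld}\Big(\sum_jc_{jl}\Big)^t\Big\}^{1/t}.
\end{equation}
Indeed, by duality and the Hardy--Littlewood rearrangement inequality, the left
side does not decrease if each $A_{jl}$ is replaced by
$(0,D2^{-ld}]\subset(0,\infty)$. It is then at most $D^{1/t}$ times the $l_t$-norm
of the sequence $2^{-ld/t}\sum_{l'\le l}\sum_jc_{jl'}$. Young's convolution
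inequality gives (\ref{eq:hardy}), since $\sum_{i\ge0}2^{-id/t}\le2$.

Let $\cT_l$ be the set in (\ref{eq:hit}) for $(h_{jl})_j$. Split
$\sum\vartheta_{jk}\psi^{(m)}_{jk}=F'+F''$, where $F'$ contains the terms with
$k\in\Lambda_{jl}$ and $j\in\cT_l$ for some $l$. By (a),
$$
|F'|\le C\sum_l\sum_{j\in\cT_l}h_{jl}\II_{A_{jl}},\qquad |A_{jl}|\le C2^d2^{-ld}.
$$
So (\ref{eq:hardy}) with $t=u$ and (\ref{eq:hit}) yield $\|F'\|_u\le C\Phi$.

Let $F''_j$ be the part of $F''$ at level $j$. Then
$F''=\sum_{\nu\in\mathbb Z}G_\nu$, where $G_\nu=\sum_j\Delta_{j+\nu}F_j''$. Put
$c_\nu=2^{-r'\nu}$ for $\nu>0$, $c_\nu=2^\nu$ for $\nu\le0$, and
$\nu_-=\max(-\nu,0)$. The function $\Delta_{j+\nu}\psi^{(m)}_{jk}$ is bounded by
$Cc_\nu2^{ja}$, its support has measure at most $C2^{\nu_--j}$, and at any point
it is non-zero for boundedly many $k$. For $\nu>0$, this follows from H\"older
continuity. For $\nu\le0$, it follows from
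$\|\psi^{(m)}_{jk}\|_1\le C2^{ja-j}$ and the fact that the integral of
$\psi^{(m)}_{jk}$ over an interval vanishes unless $\psi_{jk}$ is an edge function
or is located at an endpoint of that interval. Consequently, by (a),
$$
\sum_i(\Delta_iG_\nu)^2=\sum_j(\Delta_{j+\nu}F''_j)^2\le
Cc_\nu^2\sum_l\sum_{j\notin\cT_l}h_{jl}^2\II_{A_{jl\nu}},\qquad
|A_{jl\nu}|\le C2^{\nu_-+d}\,2^{-ld}.
$$
Now (\ref{eq:mart}), (\ref{eq:hardy}) with $t=u/2$, and (\ref{eq:hit}) give
$\|G_\nu\|_u\le Cc_\nu2^{\nu_-/2}\Phi$. The sum over $\nu$ is at most $C\Phi$.

\medskip\noindent
Step 3: $\Phi\le CR$. Fix $l$ with $H_l>0$. One of the restrictions of
$(h_{jl})_j$ to $j\le ld$ and to $j>ld$, which we call $h$, has
$\rho(h)\ge H_l/2$. Let $j_l$ be the largest level for which the tail
$h^+=(h_j)_{j\ge j_l}$ satisfies $\rho(h^+)\ge\rho(h)/2$. Then $h_{j_l}>0$, and
the part of $h$ at levels $j\le j_l$ also has $\rho$-norm at least $\rho(h)/2$.
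With $i_l=\min(j_l,ld)$, (\ref{eq:g}) gives
\begin{equation}\label{eq:cut}
H_l/4\le\rho(h^+)\le\rho(h)\le2\sum_{j\le j_l}h_j\le C\eps2^{j_la}i_l^{1/2}.
\end{equation}
We attach a pattern $w$ of coefficients to a dyadic interval $I$ of level $j_l$,
and write $F_w=\sum_{I'}w_{I'}\psi_{I'}^{(m)}$.

If $j_l>ld$, put $w_{I'}=\pm g_{jl}$ for all dyadic $I'\subset I$ of each level
$j\ge j_l$. With independent random signs,
$E|F_w(x)|^u\ge\rho\{(h_j\chi_j(x))_{j\ge j_l}\}^u$ for $x\in I$. By convexity,
the average of the right side over $I$ is at least $\bar\chi^u\rho(h^+)^u$. We can
thus fix the signs so that $\|F_w\|_u^u\ge c^u2^{-j_l}H_l^u$.

If $j_l\le ld$, choose $x\in I$ with
$\sum_{j\ge j_l}h_j\chi_j(x)\ge\bar\chi\|h^+\|_1$. For $j_l\le j\le ld$, put
$w_{I'}=\pm g_{jl}$ for the single interval $I'$ of level $j$ containing $x$, with
signs that make all terms of $F_w(x)$ non-negative. By H\"older continuity,
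$F_w\ge\bar\chi\|h^+\|_1/2$ on an interval of length $c2^{-ld}$. Hence
$\|F_w\|_u^u\ge c^u2^{-ld}H_l^u$.

In both cases, $B_l=2^{(j_l-ld)_+}$ copies of $w$ contain at most $N_{jl}$
coefficients at level $j$. Moreover, using $2a\ge1$ and (\ref{eq:cut}),
\begin{equation}\label{eq:pattern}
B_l\|F_w\|_u^u\ge c^u2^{-ld}H_l^u,\qquad
\|w\|_2^2\le\sum_{j\ge j_l}2^{j-j_l-2ja}h_j^2\le2^{-2j_la}\rho(h^+)^2\le
C\eps^2i_l .
\end{equation}

The interval $I$ and the supports of all $\psi_{I'}$, $I'\subset I$, lie in a
window of length $C_12^{-j_l}$, where $C_1$ depends only on $\psi$ and $k_0$. The
intervals $D_l=[1/4+2^{-l-2},1/4+2^{-l-1})$ are disjoint. Each $D_l$ contains at
least $c\,2^{j_l-l}-1$ disjoint translates of the window by multiples of
$2^{-j_l}$, with $c$ depending only on $C_1$. We have $2^{j_l}=B_l2^{i_l}$ and
$i_l\ge j_*$; also $i_l>(l-1)d$, so $l\le1+i_l/j_*$. Therefore, if $j_*$ was
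chosen large enough, there are at least $B_l2^{\lceil i_l/2\rceil}$ such
translates. Arrange the corresponding translates of $w$ into $B_l$ blocks of
$2^{\lceil i_l/2\rceil}$ sequences each.

Do this for all $l$, and apply Lemma~\ref{lem:bayes} to all the blocks together.
Its conditions hold by (b) and the second part of (\ref{eq:pattern}). The
functions involved have disjoint supports, so the first part of
(\ref{eq:pattern}) gives $\|\theta\|\ge c\Phi$ for every draw $\theta$. Thus
$R\ge c\Phi$, and the lower bound is proved.

\subsection{Proof of Theorem \ref{th:main} and of the upper bound in Theorem
\ref{th:minimax}}
In view of the lower bound, Theorem~\ref{th:main} will follow if we bound the root
mean squared error by $C(\Omega+\eps)$. Fix $\theta\in\Theta$. The error at levels
$j\ge J$ belongs to $\Theta\cap\cN_\eps$ and has norm at most $\Omega$. The levels
$j<\min(j_*,J)$ have bounded size and contribute at most $C\eps$. At each
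remaining level, apply Proposition~\ref{prop:seq} to $\mu=\theta_j/\eps$, and
denote the value of $\kappa_0$ by $k_j$. Let $v^{(1)},v^{(2)},v^{(3)}$ now be the
resulting sequences over all these levels.

Since $\theta\in l_2$, the set $\cJ=\{j:k_j\ge1\}$ is finite. By (\ref{eq:kbar}),
Lemma~\ref{lem:noise} and the Borel--Cantelli lemma, the estimators are therefore
almost surely finite sums. Lemma~\ref{lem:V} gives $V\le C\Omega$ for these $k_j$.

The sequence $\eps v^{(1)}$ lies in $\Theta\cap\cN_\eps$, so
$\|\eps v^{(1)}\|\le\Omega$. By (\ref{eq:W1}), Minkowski's inequality and
$a-1/u\le\beta/2$,
\begin{equation}\label{eq:rem}
(E\|\eps v^{(3)}\|^2)^{1/2}\le
C\sum_j2^{-\eta j}\eps2^{j(a-1/u)}(k_j^{1/u}+2^{-\beta j/2})\le C(V+\eps).
\end{equation}
It remains to prove $\|\eps v^{(2)}\|\le C\Omega$.

\medskip\noindent
Case (i). By (\ref{eq:W2}), $\|\eps v^{(2)}\|\le CV$.

\medskip\noindent
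Case (ii). Here constants may depend on $u$. The argument is a variant of
Temlyakov's inequality, as used by Kerkyacharian \& Picard (2000). For $j\in\cJ$,
the function $U_j=2^{-ja}|\sum_kv^{(2)}_{jk}\psi_{jk}^{(m)}|$ is supported on a
set $A_j$ of measure at most $C\omega_j$, where $\omega_j=k_j2^{-j}$. The bound
$v_{jk}^{(2)*}\le C\lambda_{jk}$ implies $|\{U_j>t\}|\le Ce^{-ct^2}$. Hence, for
all $i,j\in\cJ$,
$$
\int_{A_i}U_j^u\le C\int_0^\infty t^{u-1}\min(\omega_i,e^{-ct^2})\,dt
\le C\omega_i\log^{u/2}(e/\omega_i).
$$
Classify the points $x$ by the largest $i$ such that $x\in A_i$. Minkowski's
inequality then gives
$$
\|v^{(2)}\|^u\le\sum_{i}\int_{A_i}\Big(\sum_{j\le i}2^{ja}U_j\Big)^u
\le C\sum_{i\in\cJ}2^{iau}\omega_i\log^{u/2}(e/\omega_i)=C(V/\eps)^u .
$$

\noindent
Case (iii). Split each level of $v^{(2)}$ into four parts according to the rank
modulo four. The $k$th largest entry of each part is at most
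$C\min(\theta^*_{jk}/\eps,\lambda_{jk})$. Thus $\eps v^{(2)}/C$ is a sum of four
elements of $\Theta\cap\cN_\eps$, and $\|\eps v^{(2)}\|\le4C\Omega$.
Theorem~\ref{th:main} is proved.

\medskip
For the upper bound in Theorem~\ref{th:minimax}, we must remove the term $\eps$,
and may use the knowledge of $\Theta$. Take $\tilde f_n$ with $J=\infty$,
$\gamma_j=1$ and the prior (\ref{eq:prior}) with $\beta=0$ and $q_0=1/2$. Set it
to zero at every level where $\sup_\Theta\max_k|\theta_{jk}|\le\eps$. The error at
these levels belongs to $\Theta\cap\cN_\eps$. At any other level $j$, each
$\eps\psi_{jk}$ belongs to $\Theta\cap\cN_\eps$, so
$\eps\max_k\|\psi^{(m)}_{jk}\|_u\le\Omega$. Hence the retained levels $j<j_*$
contribute at most $C\Omega$. For the retained levels $j\ge j_*$, we get
$\eps2^{j(a-1/u)}\le\Omega/\bar\chi$, so the sum in (\ref{eq:rem}) is at most
$C\Omega$. The bounds for $v^{(1)}$ and $v^{(2)}$ are unchanged, and therefore
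$R\le C\Omega$.

\subsection{Proof of Theorem \ref{th:besov}}
Put $b=s+1/2$. On the Besov ball, $|\theta_{jk}|\le M2^{-j(b-1/p)}$, so the stated
choices of $J$ satisfy the condition of Theorem~\ref{th:main} for large $n$. All
the rates are of larger order than $1/n$. By Theorems \ref{th:minimax} and
\ref{th:main}, we only have to evaluate $\Omega$. Constants may now depend on all
the fixed parameters.

Let $\vartheta\in B^s_{p,q}(M)\cap\cN_\eps$, and write
$|\vartheta_j|_t=2^{-j/t}\|\vartheta_j\|_t$. Then
$|\vartheta_j|_p=M_j2^{-jb}$ with $\|(M_j)\|_q\le M$. Also
$|\vartheta_j|_t\le C\eps\min(t,j+1)^{1/2}$ for all $t\ge1$, and
$\|\vartheta\|\le C\sum_j2^{ja}|\vartheta_j|_u$ by (\ref{eq:W1}). Put
$\bar\eps=\eps(\log n)^{1/2}$, and choose levels $j_1$ and $j_2$, both of order
$\log n$, with $2^{-j_1b}\asymp\eps$ and $2^{-j_2(b-1/p)}\asymp\bar\eps$.

\medskip\noindent
1. Dense zone: $bp>au$. There is $t\in(a/b,1]$ such that
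$|\vartheta_j|_u\le C\eps^{1-t}2^{-jbt}$. If $p\ge u$, take $t=1$. If $p<u$, apply
H\"older's inequality between $p$ and a large finite exponent, which gives $t$
arbitrarily close to $p/u$. Hence
$$
\|\vartheta\|\le C\sum_j2^{ja}\min(\eps,\eps^{1-t}2^{-jbt})\le C\eps2^{j_1a}
\asymp\eps^{1-a/b}.
$$
Lemma~\ref{lem:V} with $\cJ=\{j_1\}$ and $k_{j_1}=2^{j_1}$ gives the matching lower
bound.

\medskip\noindent
2. Sparse zone: $bp<au$ or $u=\infty$. Here $p\le u$ and $b-1/p>a-1/u>0$. Since
$\|\vartheta_j\|_u\le\|\vartheta_j\|_p\le M2^{-j(b-1/p)}$, the levels $j>j_2$
contribute at most a multiple of
\begin{equation}\label{eq:sparse}
\bar\eps\,2^{j_2(a-1/u)}\asymp\bar\eps^{\,1-(a-1/u)/(b-1/p)} .
\end{equation}
For $j\le j_2$, we have $|\vartheta_{jk}|\le C\bar\eps$. Thus
$2^{ja}|\vartheta_j|_u$ is at most $C\bar\eps^{\,1-p/u}2^{j(a-bp/u)}$ if
$u<\infty$, and at most $C\bar\eps2^{ja}$ if $u=\infty$. These bounds grow
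geometrically, and their sum is again of the order (\ref{eq:sparse}).
Lemma~\ref{lem:V} with $\cJ=\{j_2\}$ and $k_{j_2}=1$ gives the lower bound.

\medskip\noindent
3. Critical zone: $bp=au<\infty$. The bound for the levels $j>j_2$ and the lower
bound of the sparse zone remain valid, and (\ref{eq:sparse}) is now of order
$\bar\eps^{\,1-p/u}$. For $j\le j_2$, we interpolate pointwise, as in Brezis \&
Mironescu (2001). Let $U_j=2^{-ja}|\sum_k\vartheta_{jk}\psi_{jk}^{(m)}|$ and
$U=\max_{j\le j_2}2^{jb}U_j$. Since $U_j\le C\bar\eps$ and $a/b=p/u<1$,
$$
\sum_{j\le j_2}2^{ja}U_j\le\sum_j\min\{C\bar\eps2^{ja},\,U2^{-j(b-a)}\}
\le C\bar\eps^{\,1-p/u}U^{p/u}.
$$
Moreover, $\int U^p\le C\sum_{j\le j_2}M_j^p\le C(\log n)^{(1-p/q)_+}$. Therefore
$$
\Omega\le C\bar\eps^{\,1-p/u}(\log n)^{(1-p/q)_+/u}.
$$
This matches the lower bound if $q\le p$. If $q>p$, let $\cJ$ consist of the levels
in the middle third of $[j_1,j_2]$, so that $|\cJ|\asymp\log n$. At each level
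$j\in\cJ$, take
$$
k_j=\lfloor2^{j(1-bp)}\,\bar\eps^{\,-p}(\log n)^{-p/q}\rfloor
$$
coefficients equal to $c\bar\eps$. For small $c$, this sequence lies in the ball.
For some $c'>0$ and large $n$, we have $n^{c'}\le k_j\le2^jn^{-c'}$, and so
$\lambda^2_{jk_j}\asymp\log n$. Lemma~\ref{lem:V} gives
$\Omega^u\ge c\,\bar\eps^{\,u-p}(\log n)^{1-p/q}$.

\medskip\noindent
4. H\"older balls. Here constants do not depend on $u$. Let
$\ell=\min(u,\log n)$ and $2^{-j_3b}\asymp\eps\ell^{1/2}$. We have
$|\vartheta_j|_u\le C\eps\ell^{1/2}$ for $j\le j_3$, and
$|\vartheta_j|_u\le M2^{-jb}$ for $j>j_3$. Hence
$\Omega\le C\eps\ell^{1/2}2^{j_3a}$. For $k=\lceil2^{j_3}e^{-\ell}\rceil$, we have
$\lambda_{j_3k}^2\asymp\ell$ and $(k2^{-j_3})^{1/u}\ge1/e$. Lemma~\ref{lem:V} gives
the reverse inequality, and (\ref{eq:holder}) follows.

\subsection{Proof of Proposition \ref{prop:neg}}
By H\"older's inequality,
$\|\hat f_n-f\|_u\ge c\,2^{j(1/2-1/u)}|\hat\theta_{jk}-\theta_{jk}|$ for all $j$
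and $k$. In both examples, $f$ is supported on one level $j<J$, with
$N=2^j\to\infty$.

1. Take $\gamma=1$, $\pi(k)=N^{-\beta}e^{-k}\pi(0)$ for $1\le k<N$, and
$\pi(N)=N^{-\beta}e^{-2N}\pi(0)$. Conditions (A1) and (A2) hold, and
$Q(N)-Q(N-1)>N$. Let all $\theta_{jk}=\eps N^{1/2}$. With probability tending to
one, $y_N^{*2}\le N$. Then $\hat\kappa<N$, some coefficient is discarded, and
$\|\hat f_n-f\|_u\ge c\,\eps N^{1-1/u}$. For the class of all sequences supported
on level $j$, Theorem~\ref{th:minimax} and (\ref{eq:W1}) give
$R\le C\eps(uN)^{1/2}$. This is of smaller order when $u>2$.

2. By (A2), there is a constant $A$ with $Q(N)\le A^2N$ at all levels. Let $j$ be
the largest level with $M2^{-j(s+1/2)}\ge A\eps$, and let all
$\theta_{jk}=A\eps$. With probability tending to one, $\|y\|_2^2>A^2N$ and
$z_1^*\ge(\log N)^{1/2}$. Then $\hat\kappa\ge1$, so the largest observation is
kept, and its noise is at least $z^*_1-2A$ in absolute value. Hence
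$\|\hat f_n-f\|^2_\infty\ge c\,\eps^2N\log N\asymp n^{-2s/(2s+1)}\log n$.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abramovich, F., Benjamini, Y., Donoho, D. L. \& Johnstone, I. M. (2006).
Adapting to unknown sparsity by controlling the false discovery rate.
\emph{Ann. Statist.} {\bf 34}, 584--653.
\item Abramovich, F., Grinshtein, V. \& Pensky, M. (2007). On optimality of
Bayesian testimation in the normal means problem. \emph{Ann. Statist.} {\bf 35},
2261--2286.
\item Abramovich, F., Grinshtein, V., Petsa, A. \& Sapatinas, T. (2010). On
Bayesian testimation and its application to wavelet thresholding.
\emph{Biometrika} {\bf 97}, 181--198. arXiv:0912.4386.
\item Bellec, P. C., Lecu\'e, G. \& Tsybakov, A. B. (2018). Slope meets Lasso:
improved oracle bounds and optimality. \emph{Ann. Statist.} {\bf 46}, 3603--3642.
\item Birg\'e, L. \& Massart, P. (2001). Gaussian model selection.
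\emph{J. Eur. Math. Soc.} {\bf 3}, 203--268.
\item Brezis, H. \& Mironescu, P. (2001). Gagliardo--Nirenberg, composition and
products in fractional Sobolev spaces. \emph{J. Evol. Equ.} {\bf 1}, 387--404.
\item Chang, S.-Y. A., Wilson, J. M. \& Wolff, T. H. (1985). Some weighted norm
inequalities concerning the Schr\"odinger operators. \emph{Comment. Math. Helv.}
{\bf 60}, 217--246.
\item Cohen, A., Daubechies, I. \& Vial, P. (1993). Wavelets on the interval and
fast wavelet transforms. \emph{Appl. Comput. Harmon. Anal.} {\bf 1}, 54--81.
\item Davis, B. (1976). On the $L^p$ norms of stochastic integrals and other
martingales. \emph{Duke Math. J.} {\bf 43}, 697--704.
\item Donoho, D. L. \& Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet
shrinkage. \emph{Biometrika} {\bf 81}, 425--455.
\item Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. \& Picard, D. (1995).
Wavelet shrinkage: asymptopia? \emph{J. R. Statist. Soc.} B {\bf 57}, 301--369.
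\item Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. \& Picard, D. (1997).
Universal near minimaxity of wavelet shrinkage. In \emph{Festschrift for Lucien
Le Cam}, 183--218. Springer.
\item Edmunds, D. E. \& Netrusov, Yu. (1998). Entropy numbers of embeddings of
Sobolev spaces in Zygmund spaces. \emph{Studia Math.} {\bf 128}, 71--102.
\item Hitczenko, P. (1993). Domination inequality for martingale transforms of a
Rademacher sequence. \emph{Israel J. Math.} {\bf 84}, 161--178.
\item Johnson, W. B. \& Schechtman, G. (1989). Sums of independent random variables
in rearrangement invariant function spaces. \emph{Ann. Probab.} {\bf 17}, 789--808.
\item Johnstone, I. M. (2019). \emph{Gaussian Estimation: Sequence and Wavelet
Models}. Book draft.
\item Johnstone, I. M. \& Paul, D. (2014). Adaptation in some linear inverse
problems. \emph{Stat} {\bf 3}, 187--199.
\item Johnstone, I. M. \& Silverman, B. W. (2005). Empirical Bayes selection of
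wavelet thresholds. \emph{Ann. Statist.} {\bf 33}, 1700--1752.
\item Juditsky, A. (1997). Wavelet estimators: adapting to unknown smoothness.
\emph{Math. Methods Statist.} {\bf 6}, 1--25.
\item Kerkyacharian, G. \& Picard, D. (2000). Thresholding algorithms, maxisets and
well-concentrated bases. \emph{Test} {\bf 9}, 283--344.
\item Lacour, C., Massart, P. \& Rivoirard, V. (2025). Is model selection possible
for the $\ell_p$-loss? PCO estimation for regression models. arXiv:2504.11217.
\item Lepski, O. (2015). Adaptive estimation over anisotropic functional classes
via oracle approach. \emph{Ann. Statist.} {\bf 43}, 1178--1242.
\item Lepski, O. V., Mammen, E. \& Spokoiny, V. G. (1997). Optimal spatial
adaptation to inhomogeneous smoothness: an approach based on kernel estimates with
variable bandwidth selectors. \emph{Ann. Statist.} {\bf 25}, 929--947.
\item Neykov, M. (2026). Fast near-optimal estimation over symmetric norm balls.
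arXiv:2606.01554.
\item Schmidt-Hieber, J. (2013). On an estimator achieving the adaptive rate in
nonparametric regression under $L^p$-loss for all $1\le p\le\infty$.
arXiv:1303.3118.
\item Zhang, C.-H. (2005). General empirical Bayes wavelet methods and exactly
adaptive minimax estimation. \emph{Ann. Statist.} {\bf 33}, 54--100.
\end{list}

\end{document}
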